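# Provably Optimal Quantum Circuit Layouts for Constant-Depth QUEKO Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum circuit layout (QCL) adapts a circuit to the connectivity of a device while keeping its depth low. On the QUEKO benchmarks the best possible depth ratio is 1. The QXX heuristic and its learned version reach about 4, and a recent multilevel mapper still misses the optimum on large grids. We give a mapper that provably reaches ratio 1, with probability tending to one, for QUEKO circuits on large square grids. Above a constant depth, which does not depend on the size of the grid, it runs in near-linear time and needs logarithmically many spare rows. At low gate density it needs no spare register. A second mapper handles shallow circuits in polynomial time, also without spare registers. The results are asymptotic and leave an intermediate range of depths open.

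## 1 Introduction

A device executes two-qubit gates only between coupled registers. A compiler therefore chooses an initial placement of the qubits and inserts SWAP gates wherever the placement is inadequate. With $|C|$ denoting depth, the quality of the result is

$$Ratio(C_{in},C_{out})=|C_{out}|/|C_{in}|\ \ge 1 .$$

The QUEKO benchmarks [2] are random circuits built on a device and then relabelled, so each has a hidden placement with $Ratio=1$. If a circuit is deep enough to use every coupler of a grid, this placement is easy to read off. At constant depth, unused couplers are scattered over the whole device. Some groups of qubits are then attached only loosely to the others. Other groups are detached altogether and have to be fitted back into the gaps. We ask three questions.

I. Can an efficient mapper be proved to reach $Ratio=1$ when the device grows and the depth stays constant?

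II. Can it run in time close to the size of the circuit?

III. Can it succeed when the circuit occupies every register?

### 1.1 Related Work

Paler, Sasu, Florea and Andonie [1] introduced the placement heuristic QXX and a neural model for tuning it. They report average ratios of about 4 on 16-qubit QUEKO circuits. Their evidence is empirical.

Depth-optimal QCL is NP-complete [2]. Exact solvers such as [3] apply to small instances. QUEKO can also be attacked by subgraph isomorphism search, as noted in [4], but such search is exponential in the worst case. The multilevel mapper ML-QLS [5] uses a solver to find SWAP-free placements below 100 qubits. Its authors also test grids of side 15 to 25 and report that it does not reach zero SWAPs on the large circuits.

For arbitrary circuits, the worst-case ratio is of the order of the routing number of the device [6], which is $\Theta(L)$ on an $L\times L$ grid. We know of no earlier polynomial-time guarantee of $Ratio=1$ for constant-depth QUEKO circuits.

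Both obstacles mentioned above are hard in the worst case. Embedding a tree in the grid is NP-complete [7], and [8] studies parameterized versions of grid embedding. Packing polyominoes of polylogarithmic area is NP-complete too [9]. Random jigsaw puzzles [10] are a related average-case problem, in which edge colours guide the assembly.

Several of our tools are classical. The configuration linear program is due to Gilmore and Gomory [11], and rounding one of its vertices goes back to bin packing [12]. Finishing a rounding by a matching follows [13]. Reserving room for leftovers is the absorbing method [14]. Counting clusters under a local stochastic condition is standard in quantum error correction [15].

### 1.2 Contribution

Consider a QUEKO circuit of depth $T$ on the $L\times L$ grid, with $N=L^2$ qubits and gate densities $d_1$ and $d_2>0$ (Section 3.1). Put $d=d_1+d_2$ and $\mu=d_2T/4$. Asymptotically, $\mu$ is the mean number of two-qubit gates per coupler. The values $T,d_1,d_2$ are fixed, and "with high probability" (w.h.p.) refers to $L\to\infty$.

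**Theorem 1.** *There are absolute constants $\mu_0,\varepsilon>0$ such that a placement needing no SWAP, hence with $Ratio=1$, is found w.h.p. in each of the following cases.*

| Case | Condition | Device | Time |
|---|---|---|---|
| (a) | $\mu\ge\mu_0$, any densities | $(L+O(\log L))\times L$ | $N\log^{O(1)}N$ |
| (b) | $\mu\ge\mu_0$ and $d\le\varepsilon$ | $L\times L$ | $N\log^{O(1)}N$ |
| (c) | $\mu<(1-2d)\ln 2$ | $L\times L$ | $N^{O(1)}$ |

The new ingredients are:

1. a decomposition of the unlabelled circuit into bins and items of few types (Sections 2.1 and 2.2);
2. a worst-case mapper whose cost is singly exponential in the size of the largest cluster of unused couplers, however many clusters there are (Section 2.3);
3. a chain of exchanges that gathers isolated qubits into vacant rectangles, and so removes the need for spare registers (Section 2.4);
4. a mapper for the whole subcritical regime, in which the circuit falls into small components (Section 2.5).

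Section 3 analyses these methods on random circuits, and Section 4 discusses the limits of the result. The Appendix states the cited tools and analyses the QUEKO generator.

## 2 Methods

Points of $\mathbb Z^2$ are called *sites*. The device $\Lambda$ is the grid on $[L]^2$. Its sites are the *registers*, and its edges form the set $E$ of *couplers*. For a set $X$ of sites, $\partial X$ is the set of lattice edges with exactly one end in $X$.

The interaction graph $H$ has the $N$ qubits as vertices and joins two qubits if some gate acts on both. An *embedding* is an injective map to sites that sends edges to lattice edges. An embedding of $H$ in the device gives $Ratio=1$.

We assume that $H$ has a hidden embedding in $\Lambda$. In proofs we identify each qubit with its hidden register. The couplers that are not edges of $H$ are *idle*, and they form the set $F$. The algorithms see only the abstract graph $H$.

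### 2.1 Plates and Defects

A unit square is *real* if its corners are registers, and *virtual* otherwise. The 4-cycles of $H$ are the real squares with no idle side. A *plate* is a maximal set of 4-cycles connected through shared edges. We write $V(P)$ for the qubits of a plate $P$.

Plates are rigid. Every embedding sends a 4-cycle to a unit square, and a second 4-cycle sharing an edge must go to the square on the other side of that edge. Breadth-first search therefore recovers the coordinates of each plate up to an isometry of $\mathbb Z^2$.

A plate is *spanning* if its bounding box has $L\times L$ sites. There is at most one, because a horizontal and a vertical crossing share a square. In Sections 2.1–2.4 we assume that a spanning plate $P_0$ exists, and we place it on $\Lambda$. After applying a symmetry of $\Lambda$ to the hidden embedding, the two agree on $P_0$.

A real square is *broken* if it has an idle side. A virtual square is broken if it shares a side with a real square outside $P_0$. All other squares are *solid*. We add the solid virtual squares to $P_0$, leaving $V(P_0)$ unchanged. The plates are now exactly the components of solid squares under sharing a side.

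A *defect* $\Delta$ is a component of broken squares under sharing a corner. Let $F_\Delta$ be the set of idle couplers among the sides of its squares. These sets partition $F$. The *size* of $\Delta$ is $|F_\Delta|$.

Join a plate and a defect if they contain squares with a common side. The resulting graph is a tree (Appendix A, item 1), which we root at $P_0$.

A *hole* of a plate $P$ is a finite component, under sharing a corner, of the squares outside $P$. The *rim* $R$ of a hole consists of its corners in $V(P)$. Its other corners that are registers form the set $Z$. The algorithm can compute holes, rims and the site sets $Z$ from the coordinates of $P$.

**Lemma 2.** *The holes of $P$ correspond to the children of $P$. The hole of a child $\Delta$ is the union of the squares in the subtree of $\Delta$. Moreover:*

1. *In $\Lambda$, the neighbours of $Z$ lie in $Z\cup R$, and the neighbours of $R$ lie in $Z\cup V(P)$.*
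2. *An idle coupler with an end in $Z\cup R$ belongs to $\Delta$ or to a descendant of $\Delta$.*
3. *The sites of $R$ are corners of squares of $\Delta$, and the edges of $\partial Z$ are sides of squares of $\Delta$.*
4. *The defect $\Delta$ has at most $10|F_\Delta|$ squares.*

*Proof.* Suppose that two squares from different nodes of the tree share a corner. If one is solid and the other broken, their nodes are adjacent. This is immediate if they share a side, and otherwise follows by looking at a third square at that corner. If both are solid, the other two squares at the corner are broken and lie in a defect adjacent to both plates.

Hence, after deleting the node $P$, different branches share no corner. Each branch is connected through corners, and the finite branches are the subtrees of the children. This gives the correspondence. It also shows that a square of the hole sharing a side with $P$ lies in $\Delta$.

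At a corner of the hole, every square lies in the hole or in $P$. This proves (1) and (2).

At a rim site, some square of the hole shares a side with $P$, so the site is a corner of $\Delta$. Consider an edge from $z\in Z$ to $r\in R$. Its two squares lie in the hole, and one of the other two squares at $r$ lies in $P$. So one of its squares lies in $\Delta$. Any other edge of $\partial Z$ leaves $\Lambda$. Then $P=P_0$, and the edge is a side of a broken virtual square at its end in $Z$. That square shares a side with a solid virtual square, so it lies in $\Delta$. This proves (3).

The defect has at most $2|F_\Delta|$ real squares. From a virtual square of $\Delta$, walk into the device along its row or column. The walk meets $P_0$, because $P_0$ is spanning. The last square before $P_0$ is real, lies in the same hole and shares a side with $P_0$, so it lies in $\Delta$. Each real square is reached by at most four such walks, which proves (4). ∎

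### 2.2 Bins and Items

A *tile* is a triple $(Z,R,\Gamma)$, where $Z$ and $R$ are disjoint finite sets of sites and $\Gamma$ is a set of lattice edges. Its graph is the lattice graph induced on $Z\cup R$, with $\Gamma$ deleted.

The components meeting $R$, together with the sets $Z$ and $R$, form the *bin* of the tile. The other components are its *items*. Thus a tile describes one way to pack some items into a bin. The tile of a defect $\Delta$ is $(Z,R,F_\Delta)$.

Two items have the same *type* if they are isomorphic graphs. Two bins have the same type if some isometry matches their sets $Z$ and their rims, and its restriction to the rim extends to an isomorphism of their graphs. Types are computable in time polynomial in $|Z\cup R|$ (Appendix A, item 4).

The algorithm processes the holes of all original plates in order of increasing area. For a hole of $P$ it performs two steps.

1. **Cut.** In the current graph minus $V(P)\setminus R$, find the components meeting $R$. Record them, with $Z$ and $R$, as a bin. Delete their vertices outside $R$.
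2. **Patch.** Insert a dummy vertex for every site of $Z$, and insert all missing lattice edges on $Z\cup R$.

**Lemma 3.** *The recorded bins are the bins of the tiles of the defects. The final graph is the disjoint union of a copy of $\Lambda$ and the items of these tiles.*

*Proof.* We maintain the following invariant. The current graph is the disjoint union of the items of the processed defects and a copy of $\Lambda$ from which $F_\Delta$ is deleted for every unprocessed $\Delta$. Qubits that remain in this copy occupy their hidden registers.

Let $\Delta$ be the next defect, with parent $P$. All its descendants are processed, since their holes are smaller. No hole containing $P$ is processed, so $V(P)$ remains in the copy.

By Lemma 2(2), the copy induces on $Z\cup R$ exactly the graph of the tile of $\Delta$. By Lemma 2(1), the cut finds its bin, and its items are already separate components. The patch then supplies a complete grid on $Z\cup R$, which restores the invariant. ∎

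A *filling* of a bin is an embedding, in $Z\cup R$, of the disjoint union of its graph and some items, with the rim fixed.

**Lemma 4.** *Suppose that every bin has a filling. Suppose also that every item either occurs in exactly one filling or is embedded on its own spare registers. Then these embeddings combine into an embedding of $H$.*

*Proof.* Consider a plate $P\ne P_0$ whose holes have been patched. The squares of $P$ and of its holes are connected through sides, and all their sides are present. They form a rigid subgraph. When the parent defect of $P$ is cut, this subgraph lies within one bin graph or one item, which we call its host. Any embedding of the host therefore maps each set $Z\cup R$ of $P$ isometrically. The host for $P_0$ is the final copy of $\Lambda$.

Place that copy on the device, and place the items that have spare registers. Whenever the dummies of a hole have been placed, remove them and insert the filling of the corresponding bin through the isometry. The filling agrees with the rim already placed and otherwise uses only the vacated sites.

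Every bin is reached. Indeed, its host is either placed at the start or belongs to the filling of another bin. In the second case that other bin has strictly larger $|Z\cup R|$, so downward induction applies.

At the end no dummy remains, and every qubit has its own register. Every edge of $H$ lies in a bin graph, an item or the final copy, so it is mapped to a coupler. ∎

### 2.3 Packing by Linear Programming

Suppose that every defect has size at most $K$, and put $w=20K+1$. The *catalogue* lists, up to translation, all tiles for which some corner-connected set $X$ of at most $20K$ squares has these properties:

- $R$ consists of corners of squares of $X$;
- $\Gamma$ and $\partial Z$ consist of sides of squares of $X$.

By Lemma 2, the catalogue contains the tile of every defect. Each catalogue tile fits in a $w\times w$ box and so has at most $w^2$ items.

There are $2^{O(K)}$ choices of $X$ (Appendix A, item 3), and a finite set $Z$ is determined by $\partial Z$. Hence, for an absolute constant $A$, the catalogue has at most $A^K$ tiles and at most $A^K$ types. It can be listed in time $2^{O(K)}$.

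Let $n_\tau$ count the bins or items of type $\tau$ produced in Section 2.2. Let $a_{\tau c}$ count those of type $\tau$ in the tile $c$. Consider the system

$$\sum_c a_{\tau c}\,x_c=n_\tau\quad\text{for all types }\tau,\qquad x\ge0. \tag{1}$$

**Proposition 5.** *Suppose that a spanning plate exists and all defects have size at most $K$. In time $NK^{O(1)}+2^{O(K)}\log^{O(1)}N$ one can embed $H$ in $\Lambda$ together with at most $A^Kw^2$ spare boxes of $w\times w$ registers.*

*Proof.* By Lemma 3, the tiles of the defects give a solution of (1). Compute a vertex $x$ of this polytope. It has at most $A^K$ nonzero coordinates.

Use each tile $c$ to fill $\lfloor x_c\rfloor$ bins of its type with items of the types it prescribes. The number of bins or items of type $\tau$ left over is

$$\sum_c a_{\tau c}f_c,\qquad f_c=x_c-\lfloor x_c\rfloor. \tag{2}$$

So at most $A^Kw^2$ items are left over, and each gets a spare box. Fill every leftover bin from any tile of its type, omitting the items. Now apply Lemma 4.

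There are at most $N$ defects, and each costs $K^{O(1)}$ time. The remaining work is the catalogue and the system (1). ∎

### 2.4 Removing the Spare Registers

Fix an integer $u\ge4$. An item type is *small* if some catalogue tile draws it inside an $a\times b$ rectangle of sites with $a+b=u-1$. Otherwise it is *large*. We will put small leftovers into reserved rectangles and handle large leftovers by a matching.

For each such pair $(a,b)$, order the sites of the rectangle row by row. Let $S_j$ be the set of the first $j$ sites, with $S_0=\emptyset$. Define the patterns

$$\Gamma_{a,b,j}=\partial S_j\cup\partial S_{j-1},\qquad 1\le j\le ab .$$

We have $|\partial S_j|\le2(a+b)$, and the last site of $S_j$ has at most two neighbours in $S_{j-1}$. Hence $|\Gamma_{a,b,j}|\le2u$.

The edges of $\partial S_j$ form a closed dual circuit, and the other edges of the pattern touch this circuit at the last site of $S_j$. So a translate of a pattern that is contained in $F$ lies in a single defect.

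**Proposition 6.** *Put $s=2A^Kw^2$. In addition to the assumptions of Proposition 5, suppose that:*

- *(C1) no defect has two large items;*
- *(C2) $F$ contains $s$ translates of every pattern, all lying in distinct defects.*

*Then $H$ can be embedded in $\Lambda$ itself, within the same time bound.*

*Proof.* We modify (1) in two ways. We keep only tiles with at most one large item. For each $(a,b)$ we also withhold $s\cdot ab$ isolated qubits and add $s$ *placeholders*, which are items equal to the $a\times b$ grid graph.

*The modified system is feasible.* Fix $(a,b)$ and take defects $\Delta_1,\dots,\Delta_{ab}$, where $\Delta_j$ contains a translate of $\Gamma_{a,b,j}$. Translate each tile so that its pattern is in standard position.

We first show that $S_j$ lies in the set $Z$ of $\Delta_j$. The parent plate $P$ is connected and $\partial S_j$ is idle, so $V(P)$ is inside $S_j$ or disjoint from it. Suppose it is inside. Then $P\ne P_0$, and the holes of $P$ lie in the bounding box of $S_j$. But $\Delta_j$ has squares outside that box, a contradiction. Thus $S_j$ avoids $V(P)$. It is connected and contains a corner of $\Delta_j$, so Lemma 2(1) gives $S_j\subseteq Z$.

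The items of $\Delta_j$ inside $S_j$ therefore consist of one isolated qubit and a collection $I_j$ that covers $S_{j-1}$. In particular, $I_1$ is empty.

For $j<ab$, replace the contents of $S_j$ in the tile of $\Delta_j$ by the collection $I_{j+1}$, which covers exactly $S_j$. For $j=ab$, replace them by a placeholder. Each new tile is in the catalogue, because the union of the translated defects $\Delta_j$ and $\Delta_{j+1}$ is corner-connected and has at most $20K$ squares. For $j=ab$, the defect $\Delta_j$ alone suffices.

The bins are unchanged, and only small items have moved. Along the whole chain, $ab$ isolated qubits disappear and one placeholder appears. By (C2) we can do this $s$ times for every $(a,b)$ on disjoint sets of defects. Together with the unchanged tiles and (C1), this gives a feasible solution. The algorithm does not need to find these chains.

*Rounding.* Compute a vertex of the modified system and round it down as before. At most $s/2$ items are left over.

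For a bin type $\beta$ and a large type $\tau$, let $y_{\beta\tau}$ be the sum of $f_c$ over the tiles containing both. Each tile has one bin and at most one large item. By (2), $\sum_\beta y_{\beta\tau}$ equals the number of leftover items of type $\tau$, and $\sum_\tau y_{\beta\tau}$ is at most the number of leftover bins of type $\beta$.

This is a fractional bipartite matching with integer demands and capacities. An integral one exists with support contained in that of $y$, and it gives each leftover large item its own bin. Fill the remaining bins without items.

At least $s/2$ placeholders of every shape have been placed. Give each leftover small item, other than a placeholder, its own placeholder of a suitable shape. Discard the placeholders and apply Lemma 4 to $H$ without the withheld qubits. Those qubits are isolated, so they can take the vacant registers. ∎

### 2.5 Shallow Circuits

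When all components of $H$ have $O(\log N)$ qubits, a simpler method applies. It uses constants $\alpha$, $\ell$ and $b$, which are chosen in Section 3.4.

Reserve the bottom $\lfloor\alpha L\rfloor$ rows as a *strip*. Starting at the top left corner, divide the rest into complete $b\times b$ *blocks*, ignoring the margins. Set the isolated qubits aside, and send every component with more than $\ell$ qubits to the strip.

The other components have boundedly many isomorphism types. We distribute them by an integer program with the following variables:

- for each multiset of types that embeds in a block, the number of blocks receiving it;
- for each type, the number of its components sent to the strip.

The constraints say that the number of blocks is not exceeded, that every component is assigned, and that the components $J$ in the strip satisfy

$$\sum_J|J|^2\le\alpha N/3. \tag{3}$$

The number of variables is constant, so the program is solvable in polynomial time.

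A component $J$ can be drawn in a $|J|\times|J|$ box by trying the at most $4^{|J|}=N^{O(1)}$ drawings of a spanning tree. By (3), shelf packing puts these boxes into height $2\alpha L/3+O(\log N)$, so they fit in the strip (Appendix A, item 7). The isolated qubits take the remaining registers.

## 3 Results

### 3.1 Benchmark Circuits

The QUEKO generator [2, Algorithm 1] places $\lceil d_1NT\rceil$ one-qubit gates and $\lceil d_2NT/2\rceil$ two-qubit gates in $T$ layers. Gate sizes are decided by fair coins until one quota is exhausted. (The printed pseudocode tests only the two-qubit quota. W.h.p. this makes no difference when $d_2<2d_1$, which includes the Toffoli densities $(0.27,0.36)$.)

The generator first builds a *backbone* with one gate per layer, which forces depth $T$. It then *sprinkles* the remaining gates one at a time. Each goes to a uniformly random free slot, that is, a layer together with a register or a coupler. Finally the qubits are relabelled at random.

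We use only two properties of the random set $F$.

- $F$ is *$q$-sparse* if $\Pr[S\subseteq F]\le q^{|S|}$ for every set $S$ of at least 400 couplers. Conditioning on an event of probability $1-o(1)$ is allowed.
- $F$ is *$r$-rich* if it can be coupled with a set $F_0$, containing each coupler independently with probability at least $r$, so that $|F_0\setminus F|=O(1)$ w.h.p.

**Lemma 7.** *Let $\varepsilon=1/40000$. For QUEKO circuits:*

1. *if $\mu\ge2/\varepsilon$, then $F$ is $e^{-\varepsilon\mu/2}$-sparse;*
2. *if $\mu\ge2$ and $d\le\varepsilon$, then $F$ is $e^{-0.9\mu}$-sparse;*
3. *if $d<1/2$ and $\nu>\mu/(1-2d)$, then $F$ is $e^{-\nu}$-rich.*

The proof is in Appendix B. Our general result is the following.

**Theorem 8.** *There is an absolute constant $q_0>0$ such that, for fixed $q\le q_0$ and fixed $r>1/2$, the following hold w.h.p.*

- *(a) If $F$ is $q$-sparse, $H$ is embedded in the $(L+O(\log L))\times L$ grid in time $N\log^{O(1)}N$.*
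- *(b) If $F$ is $q$-sparse and $q^{4/3}$-rich, $H$ is embedded in $\Lambda$ in the same time.*
- *(c) If $F$ is $r$-rich, $H$ is embedded in $\Lambda$ in polynomial time.*

*Proof of Theorem 1.* Take $\mu_0=(2/\varepsilon)\ln(1/q_0)$, where we may assume $q_0\le1/e$. Case (a) follows from Lemma 7(1). For (b), take $q=e^{-0.9\mu}$ and $\nu=1.1\mu$, so that $e^{-\nu}\ge q^{4/3}$. For (c), choose $\nu$ strictly between $\mu/(1-2d)$ and $\ln2$. ∎

Theorem 8 also covers circuits that use each coupler independently with probability $p$. They are laid out optimally on the fully occupied device for every $p<1/2$ and every $p\ge1-q_0$. Part (a) survives an adversary who adds gates on couplers, and part (c) survives one who deletes gates.

### 3.2 Resulting Depths and Scalability

We prove Theorem 8(a). Enlarge $A$ so that, for all $k\ge1$, there are at most $A^k$ ways to choose a corner-connected set of at most $10k$ squares through a given square, together with $k$ of its sides. Require $q_0\le\min(A^{-100},2^{-11})$, and put

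$$k_*=\frac{\ln N}{\ln(1/q)},\qquad K=\lfloor1.05\,k_*\rfloor .$$

Then $A^K\le N^{0.0105}$. By decreasing $q_0$ further, we also make the term $2^{O(K)}$ of Proposition 5 at most $N$.

Call a defect *marginal* if one of its squares has a corner on the boundary of $\Lambda$.

**Lemma 9.** *If $F$ is $q$-sparse, then w.h.p. a spanning plate exists, every defect has size below $1.05k_*$, and every marginal defect has size below $0.7k_*$.*

*Proof.* If the 4-cycles of $H$ cross the device in both directions, the two crossings lie in a spanning plate. Otherwise some corner-connected path of $L-1$ distinct real broken squares starts at a side of the device (Appendix A, item 2).

There are at most $2L\cdot8^L$ such paths. There are at most $4^L$ ways to choose an idle side of each square, and the chosen sides include at least $(L-1)/2$ distinct couplers. The probability of this case is at most $2L\cdot32^Lq^{(L-1)/2}=o(1)$.

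Given a spanning plate, Lemma 2(4) applies. For $k\ge400$, a defect of size $k$ therefore occurs with probability at most $NA^kq^k\le Nq^{0.99k}$. For a marginal defect, the factor $N$ can be replaced by $O(L)$.

Summing over $k\ge1.05k_*$ gives $O(N^{-0.039})$. For marginal defects, summing over $k\ge0.7k_*$ gives $O(LN^{-0.693})=o(1)$. ∎

Proposition 5 now applies with $K=O(\log N)$. A band of $w$ extra rows holds $\lfloor L/w\rfloor$ boxes, which exceeds $A^Kw^2$ for large $L$. This proves Theorem 8(a). ∎

### 3.3 Fully Occupied Devices

We prove Theorem 8(b) by checking (C1) and (C2) for $u=\lceil0.35\,k_*\rceil$. The choice of $u$ has to make single rectangles frequent and pairs of large items absent.

**Condition (C1).** Suppose that a defect has two large items. Each meets at least $u$ lines of the lattice, counting rows and columns together.

Walk along a line and record whether the current site is in the first item, in the second, or in neither. The record changes at least twice if the line meets one item, and at least three times if it meets both. By Lemma 2(1), each change occurs on an edge of $F_\Delta$ or on an edge leaving $\Lambda$.

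If the defect is not marginal, Lemma 2(3) excludes the second possibility. Each line then contributes at least $3/2$ idle couplers for every item it meets. Hence

$$|F_\Delta|\ge3u\ge1.05\,k_* .$$

If the defect is marginal, each line loses at most one change, because $w<L$. It still contributes at least one idle coupler for every item it meets. Hence $|F_\Delta|\ge2u\ge0.7k_*$. Both conclusions contradict Lemma 9.

**Condition (C2).** A given translate of a pattern inside the device lies in $F_0$ with probability at least

$$q^{(4/3)\cdot2u}=\Omega(N^{-0.94}).$$

Choose $\Omega(N/K^2)$ interior locations at mutual distance at least $30K$, and divide them equally among the at most $u^3$ patterns. The events at different locations are independent.

For each pattern, the number of successes is binomial with mean at least $N^{0.06}/\log^{O(1)}N$. In contrast, $s\le N^{0.0105}\log^{O(1)}N$. By Chernoff's bound, w.h.p. every pattern has at least $2s$ successes.

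Passing from $F_0$ to $F$ loses $O(1)$ of them. Different locations lie in different defects, since a defect has at most $10K$ squares.

Proposition 6 now proves Theorem 8(b). ∎

### 3.4 Subcritical Circuits

We prove Theorem 8(c) by showing that the program of Section 2.5 is feasible. Apart from $O(1)$ edges, $H$ is contained in a bond percolation with parameter $p=1-r<1/2$.

Let $\mathcal C(v)$ be the cluster of $v$ in this percolation, extended to $\mathbb Z^2$. Put

$$Y_k(v)=|\mathcal C(v)|\cdot\mathbf 1[\,|\mathcal C(v)|>k\,],\qquad \eta(k)=\mathbb E\,Y_k(v).$$

Cluster sizes have an exponential tail (Appendix A, item 6). So $\eta(k)\to0$, and w.h.p. all clusters meeting $\Lambda$ have $O(\log N)$ sites.

After truncation at that size, $Y_k(v)$ depends only on edges within distance $O(\log N)$ of $v$. For fixed $k$ and any given set $W$ of registers, Chebyshev's inequality therefore gives, w.h.p.,

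$$\sum_{v\in W}Y_k(v)\le\eta(k)|W|+o(N). \tag{4}$$

The $O(1)$ extra edges change such sums by $O(\log^2N)$.

Choose the constants in the following order.

1. Take $k$ with $\eta(k)\le1/10$, and divide the device into $k\times k$ cells from the top left corner.
2. A cell has all its incident couplers idle with probability at least a positive constant. By Chebyshev's inequality, w.h.p. at least $2\theta N$ cells in the upper half are *empty* in this sense, for a constant $\theta>0$.
3. Put $\alpha=\min(\theta/2,1/4)$, and take $\ell\ge k$ with $\eta(\ell)\le\alpha/10$.
4. Take a multiple $b$ of $k$ with $4\ell^2/b\le\alpha/10$. At least $\theta N$ empty cells then lie inside blocks.

Start from the hidden placement without its isolated qubits. Call a component *displaced* if it has more than $\ell$ qubits or does not lie within one block. All other components stay where they are.

A component that does not lie within one block meets the strip, the border of a block, or a margin. Borders and margins contain at most $4N/b+O(L)$ registers.

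So at most $\alpha N+4N/b+O(L)\le\theta N$ displaced components have at most $k$ qubits. Move each of them to its own empty cell.

Send the other displaced components to the strip. To bound their squared sizes, apply (4) to the strip widened by $O(\log N)$ rows, and then to all of $\Lambda$ with $\ell$ in place of $k$. This gives

$$\sum_J|J|^2\le\eta(k)\,\alpha N+\ell^2\,\frac{4N}{b}+\eta(\ell)N+o(N)\le0.3\,\alpha N+o(N).$$

Thus (3) holds and the program is feasible. ∎

## 4 Conclusions

On large square grids, QUEKO circuits above a constant depth can be laid out with the optimal $Ratio=1$ in near-linear time. At low gate density the device may be fully occupied, and at any density $O(\log L)$ spare rows suffice. Shallow circuits are laid out optimally in polynomial time without spare registers.

The result has three limits.

1. The constants are not optimized. The proven $\mu_0$ is far above the values in published benchmarks, and $\varepsilon$ is far below their densities. We ran no experiments and make no claim about speed on present devices.
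2. The range between $(1-2d)\ln2$ and $\mu_0$ remains open. So does the removal of the spare rows at high density.
3. The proofs concern square grids. They do not cover the Aspen device used in [1], or circuits that require SWAP gates.

## Appendix A. Background

1. **Adjacency tree** [16]. Colour finitely many unit squares black and the rest white. Take the black components under sharing a corner and the white components under sharing a side. Their adjacency graph is a tree.
2. **Crossings.** In a two-coloured rectangle of squares, either a side-connected white path joins left and right, or a corner-connected black path joins top and bottom.
3. **Counting.** A graph of maximum degree $D$ has at most $(eD)^m$ connected sets of $m$ vertices through a given vertex. For a binomial variable $B$ with mean $m$, we have $\Pr[B\ge x]\le(em/x)^x$.
4. **Canonical labelling** [17]. Vertex-coloured graphs of bounded degree have canonical labellings computable in polynomial time. For a bin, we colour the rim by its coordinates and try the eight orientations.
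5. **Optimization.** A vertex of a nonempty rational polytope can be found in polynomial time. Integer programs with a fixed number of variables are solvable in polynomial time [18].
6. **Percolation** [19, 20]. For bond percolation on $\mathbb Z^2$ with $p<1/2$, there is $c>0$ such that $\Pr[|\mathcal C(v)|>m]\le e^{-cm}$ for all $m\ge1$.
7. **Shelf packing** [21]. Next-fit by decreasing height packs rectangles of total area $S$, width at most $L$ and height at most $h$ into a strip of width $L$ and height $2S/L+h$.

## Appendix B. Technical Details

*Proof of Lemma 7.* Condition on the backbone and on the sequence of gate sizes. Consider the first $m\le\varepsilon NT$ sprinkled gates, of which $m_2$ act on two qubits. Later gates can only shrink $F$. During these steps, at least half of the slots of each kind are free. We also have $N\le|E|\le2N$.

Fix a set $S$ of at least 400 couplers, and consider its $\sigma=T|S|$ slots. Every gate blocks at most seven coupler slots. The backbone therefore blocks at most $7T\le\sigma/50$ of the slots of $S$.

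At most $7\sigma$ coupler slots and $2\sigma$ register slots overlap a slot of $S$. So each step overlaps one with conditional probability at most $14\sigma/(NT)$. The number $B$ of such steps is dominated by a binomial variable of mean at most $14\varepsilon\sigma$. Hence

$$\Pr[B\ge\sigma/350]\le(4900\,e\,\varepsilon)^{\sigma/350}\le e^{-\sigma/350}.$$

As long as fewer than $\sigma/350$ such steps have occurred, at least $0.96\sigma$ slots of $S$ are free. Each two-qubit step then uses a coupler of $S$ with conditional probability at least $0.96|S|/|E|$.

Put $\lambda=m_2/|E|$, and note that $\lambda\le\varepsilon T\le T/350$. If $\lambda\ge1$, then

$$\Pr[S\subseteq F]\le e^{-\sigma/350}+e^{-0.96\lambda|S|}\le2e^{-0.96\lambda|S|}\le e^{-0.95\lambda|S|}.$$

For (1), take $m=\lfloor\varepsilon d_2NT\rfloor$. The two-qubit quota is not reached in these steps, so w.h.p. $m_2\ge m/3$. For large $L$ this gives $\lambda\ge0.6\,\varepsilon\mu\ge1$.

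For (2), let $m$ count all sprinkled gates. Then $m\le\varepsilon NT$ and $\lambda\ge0.99\mu$ for large $L$.

For (3), generate each sprinkled two-qubit gate by proposing uniform slots until a free one appears. Take the proposed couplers from one infinite independent uniform sequence.

At most $dNT+O(1)$ register slots are ever occupied, and each blocks at most four coupler slots. Every proposal is therefore accepted with conditional probability at least $1-2d-o(1)$. W.h.p. at most $(1+o(1))\mu|E|/(1-2d)$ proposals are used.

An independent Poisson variable $\Pi$ of mean $\nu|E|$ exceeds this number w.h.p. Let $F_0$ be the set of couplers absent from the first $\Pi$ proposals. It contains each coupler independently with probability $e^{-\nu}$. W.h.p., $F_0\setminus F$ contains only backbone couplers, and there are at most $T$ of those. ∎
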